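\documentclass{amsart}
\usepackage{amssymb}
\usepackage[colorlinks=true, citecolor=blue, linkcolor=blue, urlcolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
\newtheorem*{notation}{Notation}

\newcommand{\ot}{\otimes}
\newcommand{\Ftwo}{{\mathbb{F}_2}}
\newcommand{\Sym}{\mathbb{S}}
\newcommand{\Z}{\mathbb{Z}}

\title[A product formula for cup-$i$ coproducts]{A product formula for cup-$i$ coproducts and a short proof of their defining properties}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
	Steenrod squares are computed on simplicial cochains by means of a \mbox{cup-$i$} construction.
	Medina-Mardones gave closed formulas for one, indexed by subsets of the vertices of a simplex, and verified them by matching summands.
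	In this article we give a short and self-contained proof of his theorem.
	We show that the sum over $i$ of his coproducts factors as a product of operators, one for each vertex.
	Each of these operators squares to zero, which gives naturality, and satisfies one commutation relation, which gives the boundary identity for all $i$ at once.
\end{abstract}

\maketitle

\section{Introduction}

The diagonal of a space is symmetric, but its Alexander--Whitney approximation on simplicial chains is not.
Steenrod \cite{Ste47} measured this defect with a sequence of natural maps
\[
\Delta_i \colon C_\bullet(X; \Ftwo) \to C_\bullet(X; \Ftwo)^{\ot 2}
\]
related to each other and to the transposition $T$ of tensor factors by
\begin{equation} \label{e:boundary}
\partial \Delta_i + \Delta_i \partial = (1+T) \Delta_{i-1}.
\end{equation}
Such a sequence, called a \textit{cup-$i$ construction}, produces the Steenrod squares on mod~2 cohomology.

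Besides Steenrod's, there are explicit presentations due to Gonz\'alez-D\'iaz--Real \cite{GR99}, McClure--Smith \cite{MS03}, Berger--Fresse \cite{BF04}, and Medina-Mardones \cite{Med23}, all of them isomorphic by \cite{Med18}.
We are concerned with the last one, which underlies a fast algorithm for Steenrod squares \cite{Med23} and operations on Khovanov homology \cite{Can19}.
The main theorem of \cite{Med23} asserts that its formulas do define a cup-$i$ construction, and the difficulty lies in \eqref{e:boundary}.
The proof given there takes four lemmas, the last of which sorts summands into twelve families and cancels eight of them in pairs.
Laplante-Anfossi and Williams \cite{LW23} later found a conceptual proof of \eqref{e:boundary} for Steenrod's coproducts, in which summands are identified with cubes in tilings of cyclic zonotopes.
Their argument works over $\Z$ and for a larger class of coproducts, and it draws on the structure theory of these tilings.

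In this article we prove the theorem of \cite{Med23} using only the Leibniz rule.
Write simplices as monomials in commuting variables of square zero, and attach to each vertex $v$ the operator
\[
P_v(a \ot b) = va \ot b + vb \ot va.
\]
The proof consists of three identities:
\begin{gather*}
P_{v_0} \dotsm P_{v_n}(1 \ot 1) = x \ot 1 + \textstyle\sum_i \Delta_i(x)
\quad \text{for } x = [v_0, \dots, v_n], \\
P_v^2 = 0,
\qquad\qquad
[\partial + 1 + T,\, P_v] = 1.
\end{gather*}
The first is obtained by multiplying out, and the other two are computations with a single vertex.

Several ingredients have precedents.
Adding one vertex at a time goes back to Steenrod's use of join formulas in \cite{Ste47}, and coning from a vertex is the contraction behind the explicit acyclic model constructions of Smith \cite{Smi14} and Brumfiel--Morgan \cite{BM23}.
Joins are also used to produce cup-$i$ coproducts in \cite{AJ11} and, through a recursion on $i$, in \cite{Med21}.
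Our algebra of monomials is the join algebra of an augmented simplex, which is central to \cite{CM24} and appears in dual form in \cite{Med18}.
The operator $\partial + 1 + T$ is the usual differential for the Tate cohomology of $\Sym_2$, with the periodicity variable set to $1$.
What we believe to be new is the factorization through the operators $P_v$ and the resulting reduction of \eqref{e:boundary} to one commutator.

\subsection*{Outline}

Section~\ref{s:preliminaries} fixes conventions, and Section~\ref{s:formulas} states the theorem and divides it into two lemmas.
We establish the product formula in Section~\ref{s:product} and deduce both lemmas from it in Section~\ref{s:proof}.
Section~\ref{s:conclusion} contains closing comments.

\section{Preliminaries} \label{s:preliminaries}

All vector spaces and tensor products are over $\Ftwo$.
The notions in the first two subsections are those of \cite{Med23}.

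\subsection{Simplicial topology}

A \textit{simplicial complex} $X$ consists of a poset $V$ of vertices and a family of finite, non-empty, totally ordered subsets of $V$, its \textit{simplices}, which contains all singletons and is closed under passing to non-empty subsets.
An $n$-simplex is written $[v_0, \dots, v_n]$ with $v_0 < \dots < v_n$, and the face map $d_j$ deletes $v_j$.
The simplices form a basis of the complex of \textit{chains} $C_\bullet(X)$, whose boundary $\partial$ is $\sum_j d_j$ in positive degrees and $0$ on vertices.
On a tensor square we set
\[
\partial(a \ot b) = \partial a \ot b + a \ot \partial b,
\qquad
T(a \ot b) = b \ot a.
\]

A \textit{simplicial map} $f \colon X \to X'$ is an order-preserving map of vertices taking simplices to simplices.
Its induced chain map $f_\bullet$ sends $[v_0, \dots, v_n]$ to $[f(v_0), \dots, f(v_n)]$ if these vertices are distinct, and to $0$ if they are not.

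\subsection{Cup-\texorpdfstring{$i$}{i} constructions}

Let $\Sym_2 = \{1, T\}$, and let $W$ be the complex of free $\Ftwo[\Sym_2]$-modules with one generator $e_i$ in each degree $i \geq 0$ and $\partial e_i = (1+T) e_{i-1}$ for $i > 0$.
A \textit{cup-$i$ construction} is an equivariant chain map $W \ot C_\bullet(X) \to C_\bullet(X)^{\ot 2}$ that is natural for simplicial maps and non-zero when $X$ is a point.
Writing $\Delta_i(x)$ for the image of $e_i \ot x$, this is the same as a family of natural linear maps $\Delta_i \colon C_\bullet(X) \to C_\bullet(X)^{\ot 2}$ of degree $i$, zero for $i < 0$, such that \eqref{e:boundary} holds for all $i$ and $\Delta_0([v]) \neq 0$ for each vertex $v$.

\subsection{Simplices as monomials}

For a simplicial complex $X$ with vertices $V$, consider the commutative algebra
\[
\Lambda = \Ftwo[V] \big/ (v^2 \mid v \in V),
\]
which has the square-free monomials as a basis.
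Let $\partial$ be its derivation with $\partial v = 1$ for all $v \in V$.
It is well defined because $\partial(v^2) = 2v = 0$, and it sends a monomial to the sum of all monomials obtained by deleting one variable.
Thus, identifying $[v_0, \dots, v_n]$ with $v_0 \dotsm v_n$ makes $C_\bullet(X)$ a subcomplex of the quotient $\overline{\Lambda}$ of $\Lambda$ by the subspace of constants.
The projection
\[
\pi \colon \Lambda \ot \Lambda \to \overline{\Lambda} \ot \overline{\Lambda} \supseteq C_\bullet(X)^{\ot 2}
\]
commutes with $\partial$ and $T$.

A simplicial map $f$ extends from vertices to a homomorphism of these algebras, also denoted $f$.
Since monomials with a repeated variable vanish, the map it induces on chains is $f_\bullet$.

\section{The formulas for cup-\texorpdfstring{$i$}{i} coproducts} \label{s:formulas}

In this section we recall the formulas of \cite{Med23} and state the theorem.

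\begin{notation}
	Let $x = [v_0, \dots, v_n]$ and $U = \{u_1 < \dots < u_q\} \subsetneq \{0, \dots, n\}$.
	We denote by $d_U(x) = d_{u_1} \dotsm d_{u_q}(x)$ the face of $x$ obtained by deleting the vertices $v_u$ with $u \in U$, and we split $U$ into
	\[
	U^0 = \{u_j \mid u_j - j \text{ is even}\},
	\qquad
	U^1 = \{u_j \mid u_j - j \text{ is odd}\}.
	\]
\end{notation}

\begin{definition} \label{d:coproducts}
	For an $n$-simplex $x$ and $0 \leq i \leq n$, let
	\begin{equation} \label{e:formulas}
	\Delta_i(x) = \sum_{\substack{U \subseteq \{0, \dots, n\} \\ |U| = n-i}} d_{U^0}(x) \ot d_{U^1}(x),
	\end{equation}
	and let $\Delta_i(x) = 0$ for all other integers $i$.
	We extend these maps linearly and call $\Delta = \sum_i \Delta_i$ the \textit{total coproduct}.
\end{definition}

\begin{example} \label{ex:low}
	In monomial notation, $\Delta_0(v) = v \ot v$ for a vertex, while for an edge $[v, w]$
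	\[
	\Delta_0(vw) = v \ot vw + vw \ot w,
	\qquad
	\Delta_1(vw) = vw \ot vw.
	\]
\end{example}

\begin{theorem}[{\cite[Theorem 10]{Med23}}] \label{t:main}
	The family $\{\Delta_i\}_{i \in \Z}$ of Definition~\ref{d:coproducts} is a cup-$i$ construction.
\end{theorem}

We will obtain it from two statements about the total coproduct, both proven in Section~\ref{s:proof}.

\begin{lemma} \label{l:naturality}
	Every simplicial map $f$ satisfies $(f_\bullet \ot f_\bullet) \Delta = \Delta f_\bullet$.
\end{lemma}

\begin{lemma} \label{l:boundary}
	The total coproduct satisfies $(\partial + 1 + T) \Delta = \Delta \partial$.
\end{lemma}

\begin{proof}[Proof of Theorem~\ref{t:main}]
	Each summand of \eqref{e:formulas} has degree $2n - |U| = n + i$, so $\Delta_i$ is the component of $\Delta$ of degree $i$.
	The degree $i$ component of Lemma~\ref{l:naturality} says that $\Delta_i$ is natural, and the degree $i-1$ component of Lemma~\ref{l:boundary} is \eqref{e:boundary}.
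	Finally, $\Delta_0(v) = v \ot v \neq 0$.
\end{proof}

\section{The product formula} \label{s:product}

For a vertex $v$, let $L_v$ and $R_v$ be the operators on $\Lambda \ot \Lambda$ of multiplication by $v \ot 1$ and $1 \ot v$ respectively.
All of them commute with each other, and
\begin{equation} \label{e:relations}
L_v^2 = R_v^2 = 0, \qquad T L_v = R_v T, \qquad T R_v = L_v T.
\end{equation}
In particular, $T$ commutes with $L_v R_v$.

\begin{definition}
	The operator associated to the vertex $v$ is
	\[
	P_v = L_v + L_v R_v T.
	\]
\end{definition}

\begin{example}
	We have $P_w(1 \ot 1) = w \ot 1 + w \ot w$ and
	\[
	P_v P_w(1 \ot 1) = vw \ot 1 + v \ot vw + vw \ot w + vw \ot vw.
	\]
	Dropping the first summand of each recovers Example~\ref{ex:low}.
\end{example}

\begin{lemma} \label{l:product}
	For every simplex $x = [v_0, \dots, v_n]$,
	\[
	\Delta(x) = \pi\, P_{v_0} \dotsm P_{v_n} (1 \ot 1).
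	\]
\end{lemma}

\begin{proof}
	Multiplying out gives one term for each subset $U = \{u_1 < \dots < u_q\}$ of $\{0, \dots, n\}$, in which position $u$ contributes $L_{v_u}$ if $u \in U$ and $L_{v_u} R_{v_u} T$ if $u \notin U$.
	The full subset gives $x \ot 1$, which $\pi$ sends to $0$.

	For any other $U$, use \eqref{e:relations} to move every $T$ to the right end, where it fixes $1 \ot 1$.
	The factors $L_{v_u} R_{v_u}$ are unchanged.
	The factor $L_{v_{u_j}}$ is crossed by one $T$ for each earlier position outside $U$, and there are $u_j - (j-1)$ of these.
	It therefore becomes $R_{v_{u_j}}$ if $u_j \in U^0$ and remains $L_{v_{u_j}}$ if $u_j \in U^1$.
	So the vertices missing from the left tensor factor are those indexed by $U^0$, the ones missing from the right are those indexed by $U^1$, and the term is $d_{U^0}(x) \ot d_{U^1}(x)$.
	The sum of these over all proper subsets $U$ is $\Delta(x)$.
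\end{proof}

\section{Proofs of Lemmas \ref{l:naturality} and \ref{l:boundary}} \label{s:proof}

It suffices to check each identity on a simplex $x = [v_0, \dots, v_n]$.
In computations involving a single vertex $v$ we write $L$ and $R$ for $L_v$ and $R_v$.

\begin{proof}[Proof of Lemma~\ref{l:naturality}]
	By \eqref{e:relations}, for every vertex $v$,
	\begin{equation} \label{e:square}
	P_v^2 = L^2 + L^2 R T + L R^2 T + L^2 R^2 = 0.
	\end{equation}
	Since $f$ is an algebra homomorphism, $(f \ot f) P_v = P_{f(v)} (f \ot f)$, and Lemma~\ref{l:product} gives
	\[
	(f_\bullet \ot f_\bullet) \Delta(x) = \pi\, P_{f(v_0)} \dotsm P_{f(v_n)} (1 \ot 1),
	\]
	where $f(v_0) \leq \dots \leq f(v_n)$.
	If all these inequalities are strict, the right side is $\Delta(f_\bullet x)$ by Lemma~\ref{l:product}.
	If not, then $f_\bullet x = 0$, and the right side vanishes by \eqref{e:square} because two adjacent factors coincide.
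\end{proof}

\begin{proof}[Proof of Lemma~\ref{l:boundary}]
	For operators on $\Lambda \ot \Lambda$, the commutator $[A, B] = AB + BA$ obeys the Leibniz rule $[A, BC] = [A, B] C + B [A, C]$.
	From $\partial(va) = a + v \partial a$ we get $[\partial, L] = [\partial, R] = 1$.
	Since $T$ commutes with $\partial$ and with $LRT$, we have
	\[
	[\partial, P_v] = 1 + (R + L) T,
	\qquad
	[T, P_v] = TL + LT = (R + L) T.
	\]
	Adding these, the operator $D = \partial + 1 + T$ satisfies
	\begin{equation} \label{e:commutator}
	[D, P_v] = 1
	\end{equation}
	for every vertex $v$.
	As $D(1 \ot 1) = 0$, the Leibniz rule now gives
	\[
	D\, P_{v_0} \dotsm P_{v_n} (1 \ot 1) =
	\sum_{j=0}^n P_{v_0} \dotsm \widehat{P_{v_j}} \dotsm P_{v_n} (1 \ot 1),
	\]
	where the hat marks an omitted factor.
	Apply $\pi$ and use Lemma~\ref{l:product}.
	The left side becomes $(\partial + 1 + T) \Delta(x)$.
	The right side becomes $\sum_j \Delta(d_j x)$ if $n > 0$ and $\pi(1 \ot 1) = 0$ if $n = 0$, which in both cases is $\Delta(\partial x)$.
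\end{proof}

This completes the proof of Theorem~\ref{t:main}.

\begin{remark}[Simplicial sets]
	The theorem passes to the normalized chains of simplicial sets in the standard way.
	For an $n$-simplex $y$ of a simplicial set, the right side of \eqref{e:formulas} is the image of $\Delta_i([0, \dots, n])$ under the characteristic map of $y$.
	If $y$ is degenerate, this map factors through a codegeneracy, so the image is $0$ by Lemma~\ref{l:naturality}.
	Hence \eqref{e:formulas} defines natural maps on normalized chains, and \eqref{e:boundary} for $y$ is the image of \eqref{e:boundary} for $[0, \dots, n]$.
\end{remark}

\section{Conclusions and future work} \label{s:conclusion}

A simplex is built from the empty one by taking successive cones, and the cone operator $a \mapsto va$ has square zero and commutator $1$ with $\partial$.
By \eqref{e:square} and \eqref{e:commutator}, the operator $P_v$ has the same two properties with respect to $\partial + 1 + T$.
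The total coproduct replaces each cone operator by the corresponding $P_v$, and this is why it is natural and intertwines the two differentials.
The parity rule defining $U^0$ and $U^1$ enters only once, as a count of transpositions in Lemma~\ref{l:product}.

Like \cite{Med23}, this article treats only the prime $2$.
It would be interesting to know whether the odd primary coproducts of \cite{CM24} also factor over the vertices of a simplex.

\end{document}
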